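\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\B}{\mathbb{B}}
\newcommand{\f}{\tilde f}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{The optimal forbidden subnetwork theorem\\ for unique fixed points in Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Boolean network is a map $f$ from $\{0,1\}^n$ to itself, and its subnetworks are obtained by freezing some components. Richard proved that all the subnetworks of $f$ have a unique fixed point exactly when none of them is even- or odd-self-dual. This forbids $2\cdot(2^{n-1})!$ networks with $n$ components, almost all of them needlessly. We show that it is sufficient, and necessary, to forbid the \emph{Pfaffian networks}, which are built by a closed formula from the functions that obey the sign rule of the principal Pfaffians of a skew-symmetric matrix. We then prove that the number of Pfaffian networks with $n$ components is $2^{(1+o(1))2^n/n}$. These networks correspond to the pseudo unique sink orientations of the $n$-cube, so this solves a problem of Bosshard and G\"artner, whose bounds on the exponent were $\Omega(2^n/n)$ and $O(2^n)$. The same estimate holds for the number of uniform oriented even $\Delta$-matroids.
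\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A Boolean network with $n$ components is a map $f:\{0,1\}^n\to\{0,1\}^n$, whose $i$th coordinate tells how component $i$ reacts to the current state. Such maps have served as models of gene regulation since Kauffman \cite{K69} and Thomas \cite{T73}. Their fixed points are the steady states of the model, and one would like to know what can prevent a steady state from existing or from being unique.

\medskip
The first answers involve cycles of interactions. Robert \cite{R80} obtained a unique fixed point when the interaction graph is acyclic, and Shih and Dong \cite{SD05} when all the local interaction graphs are acyclic. Both hypotheses pass to \emph{subnetworks}, and Richard \cite{R15} characterized the resulting hereditary property: \emph{all the subnetworks of $f$ have a unique fixed point if and only if none of them is even- or odd-self-dual}. He also observed that this list of obstructions is redundant. Its minimal members, the \emph{critical} networks, form the smallest possible list, and he identified them among the non-expansive and the conjunctive networks. Ruet \cite{Ru15} gave a geometric characterization of even- and odd-self-dual networks, and methods for constructing them.

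\medskip
The sharpest general results on critical networks that we know of are due to Bosshard and G\"artner \cite{BG17}, who studied them under the name of pseudo unique sink orientations. They related them to a class of ``odd'' orientations, and proved that their number is between $2^{\Omega(2^n/n)}$ and $2^{O(2^n)}$. They left open the asymptotics of the logarithm of this number.

\medskip
In this paper we bring Richard's theorem to its optimal form, by parametrizing the smallest list of obstructions and by determining its size. Section~\ref{sec:pre} contains the definitions, and Section~\ref{sec:known} the earlier theorems that we improve or use. In Section~\ref{sec:main} we introduce Pfaffian networks and state the main result: \emph{all the subnetworks of $f$ have a unique fixed point if and only if none of them is Pfaffian; no Pfaffian network can be removed from this list; and there are $2^{(1+o(1))2^n/n}$ Pfaffian networks with $n$ components}. The first two assertions are proved in that section. The lower bound is proved in Section~\ref{sec:lower}, using error-correcting codes. The matching upper bound, which is the hardest part, is proved in Section~\ref{sec:upper}, using hypergraph containers. Section~\ref{sec:cons} draws the consequences for unique sink orientations and oriented $\Delta$-matroids.

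%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The hypercube}

We mostly follow the notation of \cite{R15}. Let $\B=\{0,1\}$ and $[n]=\{1,\dots,n\}$. Throughout, $V$ is a non-empty finite set of integers, and we write $\B^n$ for $\B^{[n]}$. Addition modulo two is written $\oplus$; an integer occurring in such a sum is read modulo two. For $x\in\B^V$ we set $\ONE(x)=\{i: x_i=1\}$ and $\|x\|=|\ONE(x)|$. The points $e_i$ are the unit vectors, and $1$ is the all-one point. For $I\subseteq V$, the restrictions of $x$ to $I$ and to $V\setminus I$ are $x|_I$ and $x_{-I}$.

The distance between $x$ and $y$ is $\|x\oplus y\|$. Two points at distance one are {\bf neighbors}, and they form an edge of the hypercube. The points $x$ and $x\oplus1$ are {\bf antipodal}. A point $x$ is even or odd according to the parity of $\|x\|$. This splits $\B^V$ into two {\bf parity classes}; if $X$ is one of them, then $\bar X$ is the other.

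\subsection{Networks and subnetworks}

A {\bf network} on $V$ is a map $f:\B^V\to\B^V$. Its {\bf conjugate} is the map $\f(x)=f(x)\oplus x$, whose zeros are the fixed points of $f$. Given a non-empty set $I\subseteq V$ and $z\in\B^{V\setminus I}$, the {\bf subnetwork} induced by $z$ is the network $h$ on $I$ such that $h(x|_I)=f(x)|_I$ whenever $x_{-I}=z$. For these $x$ we also have $\tilde h(x|_I)=\f(x)|_I$. The subnetwork is {\bf strict} if $I\neq V$. A subnetwork of a subnetwork of $f$ is a subnetwork of $f$.

A network $f$ is {\bf even-self-dual} (resp. {\bf odd-self-dual}) if $\f(x\oplus1)=\f(x)$ for all $x$, and the image of $\f$ is the set of even (resp. odd) points. In that case $\f$ induces a bijection from the antipodal pairs to a parity class, and $f$ has two fixed points (resp. none). Hence there are $2\cdot(2^{n-1})!$ such networks on $[n]$.

\subsection{Criticality}

We call $f$ {\bf critical} if $\f$ is not a bijection while all the strict subnetworks of $f$ have a bijective conjugate. Every network whose conjugate is not a bijection has a critical subnetwork. We denote by $c(n)$ the number of critical networks on $[n]$.

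Let $\mathcal P$ be the class of networks all of whose subnetworks have a unique fixed point. A class $\mathcal F$ is a {\bf set of forbidden subnetworks} for $\mathcal P$ if the members of $\mathcal P$ are exactly the networks without subnetwork in $\mathcal F$.

\subsection{Unique sink orientations}

An orientation of the hypercube is encoded by the network $f$ such that $\f_i(x)=1$ if and only if the edge $\{x,x\oplus e_i\}$ leaves $x$. The networks obtained in this way are those whose subnetworks with one component have a unique fixed point, and the sinks of a face are the fixed points of the corresponding subnetwork. The orientation is a {\bf unique sink orientation} (USO) if every face has a unique sink \cite{SW01}. It is a {\bf pseudo USO} if every face except the whole cube has a unique sink \cite{BG17}. A USO is {\bf odd} if, for all $x\neq y$, the inclusion $\ONE(x\oplus y)\subseteq\ONE(\f(x)\oplus\f(y))$ implies that $\|x\oplus y\|$ is odd \cite{BG17}.

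%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some known theorems}\label{sec:known}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our starting point is the main theorem of \cite{R15}. For completeness it is proved in \ref{app}.

\begin{theorem}[Richard 2015]\label{thm:richard}
Every critical network is even- or odd-self-dual. Equivalently, a network without even- or odd-self-dual subnetwork has a bijective conjugate.
\end{theorem}

It follows that $f\in\mathcal P$ if and only if $f$ has no critical subnetwork. Thus, for $n\geq2$, the critical networks on $[n]$ are exactly the networks that encode a pseudo USO, and the results of \cite{BG17} read as follows.

\begin{theorem}[Bosshard and G\"artner 2017]\label{thm:BG}
For $n\geq2$, the number $c(n)$ is twice the number of odd USOs of the $(n-1)$-cube. Moreover,
\[
2^{\Omega(2^n/n)}\leq c(n)\leq2^{O(2^n)}.
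\]
\end{theorem}

We need two tools from other areas. Let $A(k)$ be the largest size of a subset of $\B^k$ whose points are pairwise at distance at least $3$. Hamming codes give $A(k)=2^k/(k+1)$ when $k+1$ is a power of two. The next theorem \cite{KP88} handles all lengths; a proof is also given in \ref{app}.

\begin{theorem}[Kabatyanskii and Panchenko 1988]\label{thm:KP}
$A(k)\geq(1-o(1))2^k/k$.
\end{theorem}

The second tool is the container lemma, in the form of \cite[Proposition~3.1]{BMS15}; see also \cite{ST15}. For a hypergraph $H$, we denote by $e(H)$ its number of edges, and by $\Delta_\ell(H)$ the largest number of edges containing $\ell$ given vertices. A set of vertices is independent if it contains no edge.

\begin{theorem}[Balogh, Morris and Samotij 2015]\label{thm:BMS}
For every integer $k\geq2$ and every $\kappa>0$, there is $\delta>0$ with the following property. Let $0<\tau<1$, and let $H$ be a $k$-uniform hypergraph on a set $W$ such that $e(H)>0$ and
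\[
\Delta_\ell(H)\leq\kappa\,\tau^{\ell-1}\,e(H)/|W|\qquad(1\leq\ell\leq k).
\]
Then there are a family $\mathcal S$ of subsets of $W$ of size at most $k\tau|W|$ and, for each $S\in\mathcal S$, a set $g(S)\subseteq W$ of size at most $(1-\delta)|W|$, such that every independent set of $H$ is included in $S\cup g(S)$ for some $S\in\mathcal S$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An optimal forbidden subnetwork theorem}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we define Pfaffian networks, state the main theorem, and prove its structural part.

\medskip
Let $X$ be a parity class of $\B^V$ and let $p:\bar X\to\B$. Given distinct $u,v\in X$, let $i_1<\dots<i_{2r}$ be the components in which they differ, and set
\begin{equation}\label{eq:t}
t_l=p(u\oplus e_{i_l})\oplus p(v\oplus e_{i_l})\oplus l\qquad(1\leq l\leq2r).
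\end{equation}
We call $p$ a {\bf Wick function} if, for all distinct $u,v\in X$, the bits $t_1,\dots,t_{2r}$ are not all equal. For $r=1$ this always holds, since $u\oplus e_{i_1}=v\oplus e_{i_2}$ and $u\oplus e_{i_2}=v\oplus e_{i_1}$. The condition is Wenzel's axiom for oriented even $\Delta$-matroids \cite{W96}, in the case where no sign is zero; see Example~\ref{ex:pf} and Section~\ref{sec:cons}.

For $u\in X$, define $\psi_p(u)\in\B^V$ by
\begin{equation}\label{eq:psi}
\psi_p(u)_i=p(u\oplus e_i)\oplus\bigoplus_{j<i}u_j .
\end{equation}
The component $i_l$ of $\psi_p(u)\oplus\psi_p(v)$ is $t_l\oplus1$. So $p$ is a Wick function if and only if
\[
\tag{W}
\psi_p(u)\oplus\psi_p(v)\text{ is not constant on }\ONE(u\oplus v),\text{ for all distinct }u,v\in X.
\]
In that case the $2^{|V|-1}$ antipodal pairs $\{\psi_p(u),\psi_p(u)\oplus1\}$ are distinct, so they partition $\B^V$. We can therefore define a network $F_p$ on $V$ by
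\[
F_p(x)=x\oplus u\qquad\text{for all }u\in X\text{ and }x\in\{\psi_p(u),\psi_p(u)\oplus1\}.
\]
A network is {\bf Pfaffian} if it equals $F_p$ for some Wick function $p$. By construction, Pfaffian networks are even- or odd-self-dual.

\begin{theorem}\label{thm:main}~
\begin{enumerate}
\item If $f$ has no Pfaffian subnetwork, then the conjugate of $f$ is a bijection.
\item The Pfaffian networks form a set of forbidden subnetworks for $\mathcal P$, and every set of forbidden subnetworks for $\mathcal P$ contains all of them.
\item The number of Pfaffian networks on $[n]$ is $c(n)$, and
\[
\log_2c(n)=(1+o(1))\frac{2^n}{n}.
\]
\end{enumerate}
\end{theorem}

Richard's characterization of $\mathcal P$ is an equivalence, so the class $\mathcal P$ itself cannot be enlarged; the gain is in the list of obstructions. The base-two logarithm of the number of forbidden networks on $[n]$ is $(1+o(1))n2^{n-1}$ in Theorem~\ref{thm:richard} and $O(2^n)$ in Theorem~\ref{thm:BG}. It is now $(1+o(1))2^n/n$, and no characterization of $\mathcal P$ by forbidden subnetworks can do better.

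\medskip
The structural part rests on two lemmas. The first is a form of the criterion of Szab\'o and Welzl \cite{SW01}, which was adapted to pseudo USOs in \cite{BG17}.

\begin{lemma}\label{lem:sep}
An even- or odd-self-dual network $f$ is critical if and only if, for all $x,y$ with $\f(x)\neq\f(y)$, the point $x\oplus y$ is not constant on $\ONE(\f(x)\oplus\f(y))$.
\end{lemma}

\begin{proof}
Suppose that $f$ is critical and that $\f(x)\neq\f(y)$. Then $I=\ONE(x\oplus y)$ is neither empty nor equal to $V$. The subnetwork induced by $x_{-I}$ is strict, so its conjugate is injective, and $\f(x)|_I\neq\f(y)|_I$. Thus $x\oplus y$ takes the value $1$ on $\ONE(\f(x)\oplus\f(y))$. The same argument with $y\oplus1$ in place of $y$ shows that it also takes the value $0$ there.

Conversely, suppose that the condition holds. Let $h$ be a strict subnetwork on $I$, induced by $z$, and let $x\neq y$ satisfy $x_{-I}=y_{-I}=z$. These points are not antipodal, so $\f(x)\neq\f(y)$. Hence there is $i$ with $x_i\neq y_i$ and $\f_i(x)\neq\f_i(y)$. As $i\in I$, we get $\tilde h(x|_I)\neq\tilde h(y|_I)$. So $\tilde h$ is a bijection, whereas $\f$ is not.
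\end{proof}

\begin{lemma}\label{lem:pot}
Assign a bit $a(x,y)$ to each edge $\{x,y\}$ of the hypercube, so that the four bits of each two-dimensional face sum to $0$ modulo two. Then there is $b:\B^V\to\B$ such that $a(x,y)=b(x)\oplus b(y)$ for every edge.
\end{lemma}

\begin{proof}
Let $b(x)$ be the sum of the bits along a path from $0$ to $x$ that switches the components of $\ONE(x)$ one at a time. Exchanging two consecutive switches moves the path across a two-dimensional face, so the order does not matter. If $x_i=0$, compute $b(x\oplus e_i)$ by switching $i$ last; this gives $b(x\oplus e_i)=b(x)\oplus a(x,x\oplus e_i)$.
\end{proof}

\begin{proposition}\label{pro:struct}
A network is critical if and only if it is Pfaffian. Moreover, $F_p=F_{p'}$ if and only if $p'=p$ or $p'=p\oplus1$. Consequently, $c(n)$ is the number of Wick functions defined on the even points of $\B^n$.
\end{proposition}

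\begin{proof}
Every Pfaffian network is critical, by (W) and Lemma~\ref{lem:sep}.

Conversely, let $f$ be critical. By Theorem~\ref{thm:richard}, the image $X$ of $\f$ is a parity class, and the preimage of each $u\in X$ is an antipodal pair. Choose a point $\phi(u)$ in this pair. By Lemma~\ref{lem:sep},
\[
\tag{$*$}
\phi(u)\oplus\phi(v)\text{ is not constant on }\ONE(u\oplus v),\text{ for all distinct }u,v\in X.
\]
Each edge of the hypercube has exactly one end $u$ in $X$, so we may set
\[
a(u,u\oplus e_i)=\phi(u)_i\oplus\bigoplus_{j<i}u_j .
\]
A two-dimensional face with directions $i<k$ contains two points $u$ and $v=u\oplus e_i\oplus e_k$ of $X$. The sum of its four bits is
\[
\big(\phi(u)\oplus\phi(v)\big)_i\oplus\big(\phi(u)\oplus\phi(v)\big)_k\oplus\bigoplus_{i\leq j<k}(u_j\oplus v_j).
\]
The first two terms sum to $1$ by $(*)$, and the last term is $1$. So Lemma~\ref{lem:pot} applies and provides a function $b$. Let $p$ be the restriction of $b$ to $\bar X$. Comparing with \eqref{eq:psi}, we get $\psi_p(u)_i=\phi(u)_i\oplus b(u)$ for all $i$. Thus $\psi_p(u)$ is either $\phi(u)$ or $\phi(u)\oplus1$. Therefore $(*)$ gives (W), and $f=F_p$.

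Next, $F_p=F_{p'}$ holds if and only if $p$ and $p'$ have the same domain $\bar X$ and $\psi_p(u)\oplus\psi_{p'}(u)$ is a constant vector for every $u\in X$. This means that $p\oplus p'$ is constant on the neighbors of each $u\in X$. Since the hypercube is connected, it means that $p\oplus p'$ is constant.

So $c(n)$ is half the total number of Wick functions on the two parity classes of $\B^n$. By \eqref{eq:t}, the translation by $e_1$ exchanges the Wick functions on one class with those on the other, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\f$ is not a bijection, then $f$ has a critical subnetwork, which is Pfaffian by Proposition~\ref{pro:struct}. This is the first point.

Applying it to each subnetwork, we see that a network without Pfaffian subnetwork is in $\mathcal P$. The converse holds because a Pfaffian network has zero or two fixed points. Now let $\mathcal F$ be any set of forbidden subnetworks for $\mathcal P$, and let $h$ be Pfaffian. Since $h\notin\mathcal P$, some subnetwork of $h$ is in $\mathcal F$, and this subnetwork is not in $\mathcal P$. As $h$ is critical, all its strict subnetworks are in $\mathcal P$. Hence $h\in\mathcal F$, which proves the second point.

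The third point follows from Proposition~\ref{pro:struct} and from Propositions~\ref{pro:lower} and~\ref{pro:upper} below.
\end{proof}

\begin{remark}
The use of $(*)$ on two-dimensional faces parallels the observation of \cite{BG17} that all such faces of an odd USO are ``bows''. Note also that, by Proposition~\ref{pro:struct}, the class of Pfaffian networks does not depend on the order of the components.
\end{remark}

\begin{example}
The zero function is a Wick function. On $[n]$, it gives the network with $f_i(x)=x_{i+1}$ for $i<n$, and with $f_n(x)=x_1$ if $X$ is the even class and $f_n(x)=x_1\oplus1$ otherwise. These are a positive- and a negative-circular network in the sense of \cite{R15}.
\end{example}

\begin{example}\label{ex:pf}
Let $M$ be a real skew-symmetric matrix indexed by $V$. For an even point $y$, let $P(y)$ be the Pfaffian of the principal submatrix indexed by $\ONE(y)$. For odd points $u,v$ that differ in $i_1<\dots<i_{2r}$, we have the identity \cite[Proposition~2.3]{W93}
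\[
\sum_{l=1}^{2r}(-1)^lP(u\oplus e_{i_l})P(v\oplus e_{i_l})=0.
\]
If no $P(y)$ vanishes, the terms cannot all have the same sign. So the function $p$ defined by $(-1)^{p(y)}=\operatorname{sign}P(y)$ is a Wick function. This explains our terminology.
\end{example}

\begin{example}
For $n\leq3$ every function on a parity class is a Wick function. For $n=4$ and $X$ the even class, the four antipodal pairs in $X$ give the same condition: the bits $p(e_l)\oplus p(e_l\oplus1)\oplus l$ must not be all equal. Thus $c(n)=2,4,16,224$ for $n=1,2,3,4$, while Theorem~\ref{thm:richard} forbids $2,4,48,80640$ networks. For instance, the function equal to $1$ at $0001$ and to $0$ at the other odd points gives the following non-circular critical network, to be completed by $F_p(x\oplus1)=F_p(x)\oplus1$:
\[
\begin{array}{c|cccccccc}
u&0000&1100&1010&0110&1001&0101&0011&1111\\\hline
x=\psi_p(u)&0001&0100&0110&0010&1111&0111&0011&0101\\
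F_p(x)&0001&1000&1100&0100&0110&0010&0000&1010
\end{array}
\]
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The lower bound}\label{sec:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we find a large set of points on which the zero function can be modified freely. Perturbing one example along a code is the method used in \cite{BG17}, and earlier by Knuth \cite{K74} for matroids. A set of even points at pairwise distance at least $4$ has at most $2^{n-1}/n$ elements, which is only half of what we need. We gain the factor two by merging the components in consecutive pairs.

\begin{proposition}\label{pro:lower}
Let $n\geq3$ and $k=\lceil n/2\rceil$. Then $\log_2c(n)\geq2^{n-k}A(k-1)$. In particular, $\log_2c(n)\geq(1-o(1))2^n/n$.
\end{proposition}

\begin{proof}
Partition $[n]$ into the \emph{blocks} $B_j=\{2j-1,2j\}\cap[n]$, for $j\in[k]$. Define $\pi:\B^n\to\B^k$ by $\pi(x)_j=\bigoplus_{i\in B_j}x_i$. This map is linear, onto, and preserves parity. By appending a parity bit to an optimal code of length $k-1$, we obtain a set $C$ of $A(k-1)$ even points of $\B^k$ at pairwise distance at least $4$. Then $S=\pi^{-1}(C)$ consists of $2^{n-k}A(k-1)$ even points. We show that every function $p$ on the even points of $\B^n$ that vanishes outside $S$ is a Wick function. By Proposition~\ref{pro:struct} and Theorem~\ref{thm:KP}, this proves both assertions.

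For an odd point $u$, let $B(u)=\{i:u\oplus e_i\in S\}$. At most one neighbor of $\pi(u)$ is in $C$, so $B(u)$ is empty or a block. Let $u,v$ be odd points that differ in $I=\{i_1<\dots<i_{2r}\}$, with $r\geq2$. Call an index $l$ \emph{clean} if $i_l\notin B(u)\cup B(v)$. For a clean index, $t_l$ is the parity of $l$, so it suffices to find clean indices of both parities.

A block contains $i_l$ for at most one even $l$ and at most one odd $l$. Hence we are done if $r\geq3$, and also if $r=2$, unless $B(u)$ and $B(v)$ are distinct blocks that both meet $I$. In this remaining case, write $I=\{i,j,a,b\}$ with $i\in B(u)$ and $j\in B(v)$. The points $u\oplus e_i$ and $v\oplus e_j$ are in $S$, and their sum is $e_a\oplus e_b$. Their images under $\pi$ are points of $C$ at distance at most $2$, so they are equal, and $\{a,b\}$ is a block. This block contains neither $i$ nor $j$, so it is disjoint from $B(u)\cup B(v)$. Thus $a$ and $b$ give two consecutive clean indices.
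\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The upper bound}\label{sec:upper}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove the following proposition, by bounding the number of ways to extend a Wick function to one more component.

\begin{proposition}\label{pro:upper}
$\log_2c(n)\leq(1+o(1))2^n/n$.
\end{proposition}

Let $m\geq3$, let $X$ be the set of odd points of $\B^m$, and let $N=|X|=2^{m-1}$. A {\bf triangle} is a set
\[
T=\{y\oplus e_i,\,y\oplus e_j,\,y\oplus e_k\}\subseteq X,
\]
where $y$ is even and $i,j,k$ are distinct. The point $y$ is determined by $T$, as the componentwise majority of its three points, and is called its {\bf center}. The {\bf apex} of $T$ is $a(T)=y\oplus e_i\oplus e_j\oplus e_k\in X$. It is the sum of the three points of $T$, so a triangle is determined by its apex and two of its points. We set $T^+=T\cup\{a(T)\}$. The four points of $T^+$ are pairwise at distance two.

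A set $\Q$ of functions from $X$ to $\B$ is {\bf constrained} if, for every triangle $T$ and every $\alpha\in\B$, there is $\sigma_{T,\alpha}\in\B^T$ such that no $q\in\Q$ satisfies both $q(a(T))=\alpha$ and $q|_T=\sigma_{T,\alpha}$. Subsets of a constrained set are constrained. The {\bf support} of $\Q$ is the set of points at which the members of $\Q$ do not all agree.

\begin{lemma}\label{lem:ext}
There is a constrained set $\Q$ such that $c(m+1)\leq c(m)\,|\Q|$.
\end{lemma}

\begin{proof}
A Wick function $p$ on the even points of $\B^{m+1}$ is determined by the two functions $p_0(y)=p(y,0)$, for $y$ even, and $q(x)=p(x,1)$, for $x\in X$. The first is a Wick function on the even points of $\B^m$, so there are at most $c(m)$ possibilities for it. It remains to see that, for a fixed $p_0$, the possible functions $q$ form a constrained set.

Let $T$ have center $y$, directions $i_1<i_2<i_3$ and apex $a$. The odd points $(y,1)$ and $(a,0)$ differ in $i_1,i_2,i_3$ and $m+1$. For these two points, \eqref{eq:t} reads
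\[
t_l=q(y\oplus e_{i_l})\oplus p_0(a\oplus e_{i_l})\oplus l\quad(l=1,2,3),\qquad t_4=p_0(y)\oplus q(a).
\]
Once $p_0$ and $q(a)$ are given, exactly one value of $q|_T$ makes these four bits equal, and this value is excluded.
\end{proof}

For $U\subseteq X$, let $\lambda(U)=m|U|/N$. This is the average number of neighbors in $U$ of an even point, and $\lambda(U)\leq m$. As soon as $\lambda(U)$ exceeds $2$, the set $U$ contains triangles; this threshold is the source of the constant in Proposition~\ref{pro:upper}. We shall show that a constrained set can be cut into $2^{o(N/m)}$ parts whose supports $U$ satisfy $\lambda(U)\leq2+o(1)$.

The first step is to find many well spread triangles in $U$. This is a balanced supersaturation statement, in the sense of Morris and Saxton \cite{MS16}. For a family $\T$ of triangles and distinct $v,w\in X$, we set
\[
\deg(v)=|\{T\in\T:v\in T\}|,\qquad \deg(v,w)=|\{T\in\T:v\in T,\ w\in T^+\}|.
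\]

\begin{lemma}\label{lem:super}
Let $0<\eps<1$ and $\gamma=\eps/1000$, and let $m$ be large enough in terms of $\eps$. Let $U\subseteq X$ satisfy $\lambda=\lambda(U)\geq2+\eps$, and set
\[
D=m\lambda^2,\qquad K=m^{1/5}\lambda.
\]
There is a family $\T$ of at least $\gamma D|U|$ triangles included in $U$ such that $\deg(v)\leq D$ and $\deg(v,w)\leq D/K$ for all distinct $v,w\in X$.
\end{lemma}

\begin{proof}
Let $\T$ be a maximal family of triangles included in $U$ that satisfies the two degree bounds, and suppose that $|\T|<\gamma D|U|$. Call a point $v$ \emph{full} if $\deg(v)>D-1$, and an ordered pair $(v,w)$ \emph{full} if $\deg(v,w)>D/K-1$. Let $U'$ be the set of points of $U$ that are not full. For an even point $y$, let $\nu(y)$ be the number of its neighbors in $U'$. The number of triangles included in $U'$ is $t=\sum_y\binom{\nu(y)}3$.

\begin{enumerate}
\item[{\bf(1)}] $t\geq\eps D|U|/480$.
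\end{enumerate}
A full point has degree at least $D/2$, and the degrees sum to $3|\T|$. So there are fewer than $6\gamma|U|$ full points. Hence $\lambda'=\lambda(U')$ satisfies $\lambda'\geq(1-6\gamma)\lambda$, which gives $\lambda'\geq2+\eps/2$ and $\lambda'\geq\lambda/2$. The function equal to $0$ for $s\leq2$ and to $s(s-1)(s-2)/6$ for $s\geq2$ is convex, and the mean of $\nu$ is $\lambda'$. Since $\lambda'-1\geq\lambda'/2$ and $\lambda'-2\geq\eps\lambda'/5$, we get
\[
t\geq\eps N\lambda'^3/60\geq\eps N\lambda^3/480.
\]
As $N\lambda^3=D|U|$, this proves {\bf(1)}.

\medskip
For $v\in U'$, let $M(v)$ be the maximum of $\nu(y)$ over the neighbors $y$ of $v$.

\begin{enumerate}
\item[{\bf(2)}] For $v\in U'$ and $w\neq v$, at most $3M(v)$ triangles $T\subseteq U'$ satisfy $v\in T$ and $w\in T^+$.
\end{enumerate}
We may assume that $w=v\oplus e_i\oplus e_j$ with $i\neq j$. If $w\in T$, then the center of $T$ is $v\oplus e_i$ or $v\oplus e_j$, and in each case there are at most $M(v)$ choices for the third point. If $w=a(T)$, then $T=\{v,\,v\oplus e_k\oplus e_i,\,v\oplus e_k\oplus e_j\}$ for some $k\notin\{i,j\}$. The point $v\oplus e_k\oplus e_i$ is a neighbor of $v\oplus e_i$ in $U'$, so there are at most $M(v)$ choices for $k$. This proves {\bf(2)}.

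\begin{enumerate}
\item[{\bf(3)}] For every $s\geq6$, we have $\sum_{v\in U'}M(v)\leq s|U|+11t/s$.
\end{enumerate}
The points $v$ with $M(v)\leq s$ contribute at most $s|U|$. Assign each other point to a neighbor $y$ with $\nu(y)=M(v)$. Such a $y$ receives at most $\nu(y)$ points, which contribute at most $\nu(y)^2\leq\nu(y)^3/s$. Since $\nu^3\leq11\binom\nu3$ for $\nu\geq6$, this proves {\bf(3)}.

\medskip
For each $v$ we have $\sum_w\deg(v,w)=3\deg(v)\leq3D$, and a full pair has degree at least $D/(2K)$. So there are at most $6K$ full pairs $(v,w)$ with a given $v$. By the maximality of $\T$, every triangle $T\subseteq U'$ that is not in $\T$ has a full pair $(v,w)$ with $v\in T$ and $w\in T^+$. Using {\bf(2)}, and then {\bf(3)} with $s=400K$, we obtain
\[
t\leq|\T|+18K\sum_{v\in U'}M(v)\leq|\T|+7200K^2|U|+t/2.
\]
Since $K^2=m^{-3/5}D$, it follows from {\bf(1)} that
\[
|\T|\geq\Big(\frac{\eps}{960}-7200\,m^{-3/5}\Big)D|U|\geq\gamma D|U|
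\]
for large $m$, a contradiction.
\end{proof}

The second step shrinks the support. Feeding the four-point constraints directly to Theorem~\ref{thm:BMS} would produce, at the start, sets $S$ of size about $N/m$, and there are too many of these. We avoid this by eliminating the apex: two disjoint triangles with the same apex give a constraint on their six points alone.

\begin{lemma}\label{lem:step}
For every $0<\eps<1$ there is $\delta>0$ such that the following holds for all large $m$. Let $\Q$ be a constrained set whose support $U$ satisfies $\lambda(U)\geq2+\eps$. Then $\Q$ is the union of at most $2^{15Nm^{-6/5}\log_2m}$ subsets, each with a support of size at most $(1-\delta)|U|$.
\end{lemma}

\begin{proof}
Let $\gamma,\lambda,D,K$ and $\T$ be as in Lemma~\ref{lem:super}. We shall use the relations
\begin{equation}\label{eq:rel}
K^2\leq D,\qquad K^5=m\lambda^5\leq m^2\lambda^4=D^2,\qquad |U|/K=Nm^{-6/5}.
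\end{equation}
Let $W=U\times\B$. For $q\in\Q$, let $W_q=\{(v,q(v)):v\in U\}$. For $T\in\T$ and $\alpha\in\B$, let $L(T,\alpha)=\{(v,\sigma_{T,\alpha}(v)):v\in T\}$. Thus
\begin{equation}\label{eq:L}
L(T,q(a(T)))\not\subseteq W_q\qquad\text{for all }T\in\T\text{ and }q\in\Q.
\end{equation}
We build a $k$-uniform hypergraph $H$ on $W$, with $k\in\{3,6\}$, in which every $W_q$ is independent, and such that
\begin{equation}\label{eq:deg}
\Delta_\ell(H)\leq\kappa\,K^{1-\ell}\,e(H)/|W|\qquad(1\leq\ell\leq k)
\end{equation}
for some $\kappa$ that depends only on $\eps$.

\begin{enumerate}
\item[{\bf(a)}] Suppose that at least half of the triangles of $\T$ have their apex outside $U$.
\end{enumerate}
For such a triangle $T$, all the members of $\Q$ take the same value $\alpha_T$ at $a(T)$. Let the edges of $H$ be the sets $L(T,\alpha_T)$. Each $W_q$ is independent by \eqref{eq:L}, and $e(H)/|W|\geq\gamma D/4$. Also $\Delta_1(H)\leq D$, $\Delta_2(H)\leq D/K$ and $\Delta_3(H)\leq1\leq D/K^2$. So \eqref{eq:deg} holds with $\kappa=4/\gamma$.

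\begin{enumerate}
\item[{\bf(b)}] Suppose that at least half of the triangles of $\T$ have their apex in $U$.
\end{enumerate}
Let $b=\lfloor\gamma D/4\rfloor$. For each $x\in U$, split the triangles of $\T$ with apex $x$ into \emph{bundles} of size $b$, discarding fewer than $b$ of them. At least $\gamma D|U|/4$ triangles remain. Call an ordered pair $(T,T')$ \emph{good} if $T$ and $T'$ are disjoint and lie in the same bundle. Let the edges of $H$ be the sets
\[
L(T,0)\cup L(T',1),\qquad (T,T')\text{ good}.
\]
Since $a(T)=a(T')$, and $q$ takes the value $0$ or $1$ at this point, \eqref{eq:L} shows that each $W_q$ is independent.

A triangle $T$ meets at most $\sum_{v\in T}\deg(v,a(T))\leq3D/K$ triangles of its bundle. For large $m$ we have $3D/K\leq b/2$ and $b\geq\gamma D/5$, so there are at least $\gamma^2D^2|U|/40$ good pairs. An edge comes from at most $\binom63=20$ of them. Hence
\[
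e(H)/|W|\geq\gamma^2D^2/1600.
\]

We now bound the number of good pairs $(T,T')$ such that $T\cup T'$ contains $\ell$ given points, where $1\leq\ell\leq6$. There are at most $2^6$ ways to distribute these points, with $\ell_1$ of them in $T$ and $\ell_2$ in $T'$. Fix one of them. Since goodness is symmetric, we may assume that $\ell_1\geq\ell_2$. The number of choices for $T$ is at most
\[
D,\quad D/K,\quad 1\qquad\text{for }\ell_1=1,2,3.
\]
The choice of $T$ determines the bundle and the apex of $T'$. So the number of choices for $T'$ is then at most
\[
D,\quad D/K,\quad 1,\quad 1\qquad\text{for }\ell_2=0,1,2,3.
\]
If $\ell_2\leq2$, then by \eqref{eq:rel} the product is at most $DK^{1-\ell_1}\cdot DK^{-\ell_2}=D^2K^{1-\ell}$. If $\ell_2=3$, then $\ell=6$ and the product is $1\leq D^2K^{-5}$. Therefore $\Delta_\ell(H)\leq64D^2K^{1-\ell}$, and \eqref{eq:deg} holds with $\kappa=64\cdot1600/\gamma^2$.

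\medskip
In both cases we apply Theorem~\ref{thm:BMS} with $\tau=1/K$. Let $\delta$ be the smaller of the two constants that it provides; it depends only on $\eps$. By \eqref{eq:rel}, the members of $\mathcal S$ have size at most $s=12Nm^{-6/5}$. Since $|W|\leq2N$,
\[
|\mathcal S|\leq(2\mathrm eN/s)^s\leq2^{15Nm^{-6/5}\log_2m}.
\]
For $S\in\mathcal S$, let $C=S\cup g(S)$ and $\Q_S=\{q\in\Q:W_q\subseteq C\}$. The sets $\Q_S$ cover $\Q$, and for large $m$,
\[
|C|\leq(1-\delta+6/K)\cdot2|U|\leq(2-\delta)|U|.
\]
If $\Q_S$ is not empty, then $C$ contains at least one of $(v,0)$ and $(v,1)$ for every $v\in U$, and it contains both if $v$ is in the support of $\Q_S$. So this support has size at most $|C|-|U|\leq(1-\delta)|U|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:upper}]
Fix $0<\eps<1$, let $\delta$ be given by Lemma~\ref{lem:step}, and let $m$ be large. Let $\Q$ be a constrained set. We apply Lemma~\ref{lem:step} to $\Q$, then to each of the resulting subsets, and so on, leaving a subset untouched once its support has size less than $(2+\eps)N/m$. The process stops after at most $R=\lceil\delta^{-1}\ln m\rceil$ rounds, since $(1-\delta)^RN\leq N/m$. Each final subset has at most $2^{(2+\eps)N/m}$ members. Hence, for all $m$ beyond some $m_0$ depending only on $\eps$,
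\[
\log_2|\Q|\leq(2+\eps)\frac Nm+15R\,Nm^{-6/5}\log_2m\leq(1+\eps)\frac{2^m}m .
\]
By Lemma~\ref{lem:ext}, we deduce that
\[
\log_2c(n)\leq\log_2c(m_0)+(1+\eps)\sum_{m=m_0}^{n-1}\frac{2^m}m=(1+\eps+o(1))\frac{2^n}n .
\]
Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

\begin{remark}
The proof uses the Wick condition only for points at distance four. So the functions that satisfy only this local condition also number $2^{(1+o(1))2^n/n}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unique sink orientations and oriented $\Delta$-matroids}\label{sec:cons}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{thm:main} and the first assertion of Theorem~\ref{thm:BG} answer the counting problem raised in the conclusion of \cite{BG17}.

\begin{corollary}
The $n$-cube has $2^{(1+o(1))2^n/n}$ pseudo unique sink orientations and $2^{(2+o(1))2^n/n}$ odd unique sink orientations.
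\end{corollary}

An {\bf oriented even $\Delta$-matroid} on $[n]$, also called an oriented orthogonal matroid \cite{W96,B00,JK23}, is a pair $\{\chi,-\chi\}$, where $\chi:\B^n\to\{-1,0,1\}$ is a non-zero function with two properties. First, it vanishes outside one parity class. Second, for all $u,v$ that differ in $i_1<\dots<i_s$, the numbers $(-1)^l\chi(u\oplus e_{i_l})\chi(v\oplus e_{i_l})$ either are all zero or include both signs. We call it {\bf uniform} if $\chi$ is non-zero on a whole parity class. Writing $\chi=(-1)^p$ on this class, the second property says exactly that $p$ is a Wick function. Proposition~\ref{pro:struct} and Theorem~\ref{thm:main} then give the following.

\begin{corollary}
The critical networks on $[n]$ are in bijection with the uniform oriented even $\Delta$-matroids on $[n]$. The number of the latter is thus $2^{(1+o(1))2^n/n}$.
\end{corollary}

\begin{remark}
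Codes and graph containers have been used in a related way to count matroids \cite{BPP15}; see \cite{FMN18} for unoriented $\Delta$-matroids. The objects counted there are families of bases. Here the family of bases is fixed, and we count its orientations.
\end{remark}

\begin{remark}
By Warren's bound on the number of sign patterns of polynomials \cite{W68}, the matrices of Example~\ref{ex:pf} yield only $2^{O(n^3)}$ Wick functions. So almost all Pfaffian networks obey the sign rule of Pfaffians without coming from a matrix.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proofs of Theorems \ref{thm:richard} and \ref{thm:KP}}\label{app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Both results are known, and we claim no novelty for the arguments.

\begin{proof}[Proof of Theorem~\ref{thm:richard}]
Let $f$ be critical. If $|V|=1$, then $\f$ is constant and we are done. Otherwise, let $\mu(u)=|\f^{-1}(u)|$. For $i\in V$ and $\alpha\in\B$, the subnetwork obtained by freezing component $i$ to $\alpha$ has a bijective conjugate. So, for every $u$, exactly one point $x$ with $x_i=\alpha$ satisfies $\f(x)\in\{u,u\oplus e_i\}$. Hence $\mu(u)+\mu(u\oplus e_i)=2$. It follows that $\mu$ is constant on each parity class, with two values that sum to $2$. As $\f$ is not a bijection, these values are $2$ and $0$. Finally, the uniqueness of $x$ shows that two distinct points with the same image agree in no component, so they are antipodal.
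\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KP}]
Say that $\B^k$ is \emph{$c$-colorable} if its points can be colored with $c$ colors so that points at distance $1$ or $2$ get different colors. In that case $A(k)\geq2^k/c$, and $\B^{k'}$ is $c$-colorable for all $k'\leq k$.

\begin{enumerate}
\item[{\bf(1)}] If $\B^k$ is $c$-colorable, then $\B^{2k+1}$ is $2c$-colorable.
\end{enumerate}
Given a coloring $\chi$ of $\B^k$, color $(x,y,z)\in\B^k\times\B^k\times\B$ with $(\chi(x\oplus y),\|x\|\oplus z)$. A change of one or two bits either changes one or two bits of $x\oplus y$, or leaves $x\oplus y$ unchanged and changes $\|x\|\oplus z$. This proves {\bf(1)}. In particular, $\B^{2^r-1}$ is $2^r$-colorable for all $r\geq1$.

Fix $\eps>0$. By the prime number theorem, there are $r\geq2$ and a prime $q>2^r$ with $q-1\leq(1+\eps)(2^r-1)$.

\begin{enumerate}
\item[{\bf(2)}] If $s\geq1$, $t\geq0$ and $(1+\eps)(k+1)\leq2^tq^s$, then $\B^k$ is $2^tq^s$-colorable.
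\end{enumerate}
Take a coloring $\chi$ of $\B^{2^r-1}$ with values in the field $\mathbb F_q$. Take also $L=(q^s-1)/(q-1)$ pairwise non-proportional non-zero vectors $h_1,\dots,h_L$ of $\mathbb F_q^s$. Color $(x^1,\dots,x^L)\in(\B^{2^r-1})^L$ with $\sum_j\chi(x^j)h_j$. A change of one or two bits alters exactly one or two of the coefficients $\chi(x^j)$, so it alters the color. Thus $\B^{k_0}$ is $q^s$-colorable for $k_0=(2^r-1)L$, and $k_0+1\geq q^s/(1+\eps)$. Applying {\bf(1)} $t$ times gives {\bf(2)}.

Since $\log_2q$ is irrational, finitely many of its positive multiples meet every arc of length $\log_2(1+\eps)$ in $\mathbb R/\mathbb Z$. So for every large $k$ there are $s\geq1$ and $t\geq0$ with
\[
(1+\eps)(k+1)\leq2^tq^s\leq(1+\eps)^2(k+1).
\]
By {\bf(2)}, $A(k)\geq2^k/\big((1+\eps)^2(k+1)\big)$.
\end{proof}

\end{document}
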